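\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\LH}{\mathfrak{L}}
\newcommand{\ld}{\underline{31}2}
\newcommand{\la}{\underline{13}2}
\newcommand{\rd}{2\underline{31}}
\newcommand{\ra}{2\underline{13}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\ides}{\mathrm{ides}}
\newcommand{\Ides}{\mathrm{Ides}}
\newcommand{\Dt}{\mathrm{Dt}}
\newcommand{\Db}{\mathrm{Db}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\cs}{\mathrm{cs}}
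\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathrm{N}}
\newcommand{\sS}{\mathrm{S}}
\newcommand{\sE}{\mathrm{E}}
\newcommand{\sD}{\mathrm{dE}}
\newcommand{\rev}{\mathrm{r}}
\newcommand{\com}{\mathrm{c}}
\newcommand{\bi}{\bar{\imath}}

\begin{document}

\title[Block swaps and Laguerre histories]{Block swaps on permutations and the reflection of Laguerre histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Fu constructed an involution on restricted Laguerre histories. Read on permutations and followed by the complement, it trades the vincular pattern $\underline{31}2$ for $\underline{13}2$ at all letters at once. We show that the trade can be made at a prescribed set of letters if and only if that set is an initial interval, and we determine all equidistributions among the resulting coordinate statistics. The bijections are products of elementary involutions that swap adjacent blocks of a word. They yield $(n-1)^2$ bijections of Fran\c con--Viennot type, and they identify the Chen--Fu involution with a promotion followed by the complement. They also restrict to words, to Baxter permutations and to semi-Baxter permutations. Finally, for permutations with a given last letter we strengthen symmetry to $(p,q)$-refined $\gamma$-positivity and unimodality. This gives a combinatorial interpretation asked for by Nevo, Petersen and Tenner.
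\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The moments of the Laguerre polynomials count both permutations and the weighted Motzkin paths called Laguerre histories \cite{Fla,FV}. Under the bijection of Fran\c con and Viennot, the $i$-th step of a history records how often the letter $i$ plays the role of the $2$ in two vincular patterns. One is taken from $\{\ld,\la\}$ and the other from $\{\ra,\rd\}$.

The choice of patterns matters less than one might expect. Shin and Zeng \cite{SZ} showed by continued fractions that $(\des,\ld,\ra)$ and $(\des,\ld,\rd)$ are equidistributed over the set $\Sym_n$ of permutations of $[n]$. Chen and Fu \cite{CF} went much further with an involution $\xi$ on restricted Laguerre histories. Transported to $\Sym_n$ and followed by the complement, it turns $\ld$ into $\la$ at every letter, while it preserves $\ra$ and $\rd$ at every letter, the descent tops and the inverse descents. Chen, Fu and Zeng \cite{CFZ} observed that this settles a conjecture of Bitonti, Deb and Sokal \cite{BDS}. They also described the same involution through crossings and nestings, and proved that it preserves the set of Baxter permutations.

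In these results one pattern is used for all the letters. Here we let the pattern depend on the letter. Only the letters in $I_n:=\{2,\ldots,n-1\}$ can play the role of the $2$, and we write $\ld_i$, $\la_i$, $\ra_i$, $\rd_i$ for the numbers of occurrences in which $i$ does so. For $S,T\subseteq I_n$, define the vector statistics $L^S$ and $R^T$ by
\begin{equation}\label{def:LR}
L^S_i:=\begin{cases}\la_i,& i\in S,\\ \ld_i,& i\notin S,\end{cases}
\qquad
R^T_i:=\begin{cases}\rd_i,& i\in T,\\ \ra_i,& i\notin T,\end{cases}
\qquad (1\le i\le n).
\end{equation}
Call $S$ \emph{initial} if $S=\{2,\ldots,k\}$ for some $k\in[n-1]$, where $k=1$ gives the empty set.

Our main result, Theorem~\ref{thm:main}, lists all equidistributions in this family: \emph{$(L^S,R^T)$ and $(L^{S'},R^{T'})$ are equidistributed if and only if $S,S'$ are equal or both initial, and $T,T'$ are equal or both initial.} The results of \cite{SZ,CF,CFZ} concern the two extreme sets $\emptyset$ and $I_n$. Our bijections act directly on the one-line notation, and they preserve a vector that determines both the descent number and the inverse descent set.

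The initial sets can be recognized even after summing over the letters. Write $|u|$ for the sum of the entries of a vector $u$, and let
\[
G_n^{S,T}(t,s,p,q):=\sum_{\pi\in\Sym_n}t^{\des(\pi)}s^{\ides(\pi)}p^{|R^T(\pi)|}q^{|L^S(\pi)|}.
\]

\begin{corollary}\label{coro:intro}
For $S,T\subseteq I_n$, the following are equivalent.
\begin{enumerate}
\item $S$ and $T$ are initial.
\item $G_n^{S,T}=G_n^{\emptyset,\emptyset}$.
\item The statistic $\des+|L^S|+2|R^T|$ is Mahonian, that is, equidistributed with the inversion number.
\end{enumerate}
\end{corollary}

Thus exactly $(n-1)^2$ of the $4^{n-2}$ pairs $(S,T)$ give a Mahonian statistic. The pair $(\emptyset,I_n)$ gives the statistic $\mathrm{mad}$ of Clarke, Steingr\'imsson and Zeng \cite{CSZ}, and $(I_n,I_n)$ gives a statistic of Simion and Stanton \cite{SS}. We also obtain:
\begin{itemize}
\item a family of $n-1$ reflection-like involutions, the first of which is that of Chen and Fu (Corollary~\ref{coro:xi});
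\item a description of our bijections as promotion operators, together with complete invariants for the groups they generate (Theorem~\ref{thm:orbits});
\item the same equidistributions on rearrangement classes of words, on semi-Baxter permutations and on Baxter permutations, extending \cite{CFZ} (Corollary~\ref{coro:classes});
\item a $(p,q)$-refined answer to a question of Nevo, Petersen and Tenner \cite{NPT} on restricted Eulerian polynomials, and a coefficientwise unimodality theorem (Theorems~\ref{thm:gamma} and~\ref{thm:unimodal}).
\end{itemize}

Section~\ref{sec:prelim} recalls the two kinds of histories and introduces the winding vector of a permutation. Section~\ref{sec:main} proves the main theorem and Corollary~\ref{coro:intro}. Section~\ref{sec:app} contains the applications, with one proof deferred to Appendix~\ref{sec:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and Preliminaries}\label{sec:prelim}
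%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $n\ge3$ and $\bi:=n+1-i$. The value $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one. The reverse and the complement of $\pi\in\Sym_n$ are given by $\pi^{\rev}(j)=\pi(n+1-j)$ and $\pi^{\com}(j)=n+1-\pi(j)$.

Let $ab$ be two adjacent letters of $\pi$. If $a>b$, then $a$ is a \emph{descent top} and $b$ a \emph{descent bottom}. If $a<b$, then $a$ is an \emph{ascent bottom} and $b$ an \emph{ascent top}. These letters form the sets $\Dt$, $\Db$, $\Ab$ and $\At$. Thus $\des=|\Dt|=|\Db|$, and $[n]$ is the disjoint union of $\Dt$, $\Ab$ and $\{\pi(n)\}$. The set $\Ides$, of size $\ides$, consists of the $i$ such that $i+1$ stands to the left of $i$.

Write $\pi=\alpha\, i\,\beta$, and call $\alpha$ the \emph{prefix} and $\beta$ the \emph{suffix} of $i$. Then $\ld_i$ and $\la_i$ count the adjacent pairs $ab$ in $\alpha$ with $a>i>b$ and with $a<i<b$, respectively. The statistics $\rd_i$ and $\ra_i$ count the same two kinds of pairs in $\beta$. Note that the subscript is a letter, whereas in \cite{CF} it is a position. All four statistics vanish for $i=1,n$. For the initial set $\{2,\ldots,k\}$ we abbreviate the vectors \eqref{def:LR} to $L^k$ and $R^k$. The definitions give
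\begin{equation}\label{eq:sym}
R^T(\pi)=L^T(\pi^{\rev}),\qquad L^S_{\bi}(\pi^{\com})=L^{S^*}_i(\pi),\quad\text{where } S^*:=\{i\in I_n:\bi\notin S\}.
\end{equation}
In particular $L^k_{\bi}(\pi^{\com})=L^{n-k}_i(\pi)$.

\begin{Def}
A \emph{Laguerre history} of length $N$ is a triple $(x,y,c)$, with $x,y\in\{0,1\}^N$ and $c\in\mathbb Z^N$, whose \emph{heights} $h_1:=0$, $h_{i+1}:=h_i+x_i+y_i-1$ satisfy $h_{N+1}=0$ and $0\le c_i\le h_i$ for all $i\in[N]$. Its $i$-th step has \emph{type} $\sN$, $\sS$, $\sE$ or $\sD$ according as $(x_i,y_i)$ is $(1,1)$, $(0,0)$, $(0,1)$ or $(1,0)$. We set $c_{N+1}:=0$, and we denote the set of these histories by $\mathtt L_N$.
\end{Def}

We use the following classical result. Its four step types correspond to the valleys, peaks, double ascents and double descents of the word $0\pi0$.

\begin{theorem}[Fran\c con--Viennot \cite{FV}]\label{thm:FV}
The formulas $x_i=\chi(i\in\Db(\pi))$, $y_i=\chi(i\in\Ab(\pi))$ and $c_i=\ra_i(\pi)$, for $i\in[n-1]$, define a bijection $\Sym_n\to\mathtt L_{n-1}$.
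\end{theorem}

Chen and Fu work with the set $\LH_n\subseteq\mathtt L_n$ of \emph{shifted and restricted} histories, in which $c_i\ge1$ whenever $y_i=0$. The \emph{critical step} $\cs$ of such a history is the largest $i\in[n]$ with $c_i=0$. By \cite[Proposition~4.2]{CF}, their bijection $\Phi_{\FV}:\Sym_n\to\LH_n$ satisfies
\begin{equation}\label{eq:dict}
\cs=\pi(n),\qquad y_i=\chi(i\notin\Dt),\qquad c_i=\rd_i+\chi(i\in\Dt),\qquad h_i-c_i=\ld_i .
\end{equation}
In this notation their main theorem takes the following form.

\begin{theorem}[{Chen--Fu \cite[Theorem~3.2]{CF}}]\label{thm:CF}
Exactly one involution $\xi$ of $\LH_n$ has the following property. If $(x,y,c)$ has critical step $m$, then its image $(x',y',c')$ has critical step $n+1-m$, and
\[
y'_{\bi}=1-y_i\quad(i\ne m),\qquad h'_{\bi}-h_i=c'_{\bi}-c_i=\chi(i<m)-\chi(y_i=0)\quad(i\in[n]).
\]
\end{theorem}

We now introduce the statistic that our bijections will preserve.

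\begin{Def}
Let $\pi\in\Sym_n$, $i\in[n-1]$ and $v\in[n]$. In the initial factor of $\pi$ that ends with the letter $v$, let $D_i(v)$ be the number of adjacent pairs $ab$ with $a>i\ge b$, and let $U_i(v)$ be the number with $a\le i<b$. The \emph{winding vector} $\omega(\pi)\in\mathbb Z^{n-1}$ has the entries
\[
\omega_i:=D_i(i)-D_i(i+1).
\]
\end{Def}

So $\omega_i$ counts, with a sign, the descents across the level $i+\frac12$ that lie between the letters $i+1$ and $i$. For $k,l,i\in[n-1]$, put
\begin{equation}\label{def:xy}
x^k_i:=L^k_{i+1}-L^k_i+\omega_i,\qquad y^l_i:=R^l_{i+1}-R^l_i+1-\omega_i .
\end{equation}

\begin{lemma}\label{lem:basic}
For every $\pi\in\Sym_n$ we have
\begin{gather}
\la_i-\ld_i=\chi(i\in\Db)-\chi(\pi(1)>i),\label{eq:diffL}\\
\rd_i-\ra_i=\chi(i\in\Ab)-\chi(\pi(n)>i),\label{eq:diffR}\\
\omega_i(\pi^{\rev})=\omega_{n-i}(\pi^{\com})=1-\omega_i(\pi),\label{eq:omegasym}\\
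x^k_i=\begin{cases}\chi(i+1\notin\At),& i<k,\\ \chi(\pi(1)>k),& i=k,\\ \chi(i\in\Db),& i>k,\end{cases}
\qquad
y^l_i=\begin{cases}\chi(i+1\notin\Dt),& i<l,\\ \chi(\pi(n)>l),& i=l,\\ \chi(i\in\Ab),& i>l,\end{cases}\label{eq:bits}\\
\des=|\omega|,\qquad \Ides=\{i:\omega_i\ge1\}.\label{eq:des}
\end{gather}
In particular, $x^1_i=\chi(i\in\Db)$ and $y^1_i=\chi(i\in\Ab)$ for all $i\in[n-1]$.
\end{lemma}

\begin{proof}
Directly from the definitions,
\begin{equation}\label{eq:DU}
\begin{aligned}
\ld_i&=D_i(i)-\chi(i\in\Db),&\qquad \ld_{i+1}&=D_i(i+1),\\
\la_i&=U_i(i),&\qquad \la_{i+1}&=U_i(i+1)-\chi(i+1\in\At).
\end{aligned}
\end{equation}
Downward and upward crossings of a level alternate, so
\begin{equation}\label{eq:alt}
D_i(v)-U_i(v)=\chi(\pi(1)>i)-\chi(v>i).
\end{equation}
Taking $v=i$ gives \eqref{eq:diffL}, which is trivial for $i=n$. Reversal gives \eqref{eq:diffR}, an identity also noted in \cite{CF}. Taking $v=i$ and $v=i+1$ gives
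\begin{equation}\label{eq:U}
U_i(i+1)-U_i(i)=1-\omega_i.
\end{equation}
Reversal and complement both turn upward crossings into downward ones, and the left side of \eqref{eq:U} equals both $\omega_i(\pi^{\rev})$ and $\omega_{n-i}(\pi^{\com})$. This proves \eqref{eq:omegasym}.

The formula for $x_i^k$ follows from the first line of \eqref{eq:DU} when $i>k$, and from the second line and \eqref{eq:U} when $i<k$. Moreover,
\[
x^k_k=D_k(k+1)-U_k(k)+\omega_k=D_k(k)-U_k(k)=\chi(\pi(1)>k).
\]
Since $y^l(\pi)=x^l(\pi^{\rev})$, this proves \eqref{eq:bits}. By telescoping, $|\omega|=|x^1|=\des$. Finally, if $i+1$ is to the left of $i$, then the factor from $i+1$ to $i$ crosses the level $i+\frac12$ downwards, so $\omega_i\ge1$. Otherwise $\omega_i\le0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Block swaps and a family of involutions}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

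As in Foata's second fundamental transformation \cite{Foa}, we cut a prefix according to how its letters compare with the next letter. The way the pieces are rearranged is different.

\begin{Def}
Let $k\in I_n$ and write $\pi=F_1F_2\cdots F_e\,k\,\beta$. Here the \emph{blocks} $F_j$ are the maximal factors of the prefix of $k$ whose letters are all larger than $k$ (\emph{high} blocks) or all smaller than $k$ (\emph{low} blocks). The \emph{left swap} at $k$ is
\[
\tau_k(\pi):=\begin{cases}F_2F_1\,F_4F_3\cdots F_eF_{e-1}\,k\,\beta,&\text{if $e$ is even},\\ \pi,&\text{if $e$ is odd}.\end{cases}
\]
The \emph{right swap} is $\tilde\tau_k:=\rev\circ\tau_k\circ\rev$. For $k\in[n-1]$, put $\psi_k:=\tau_k\circ\cdots\circ\tau_2$ and $\tilde\psi_k:=\tilde\tau_k\circ\cdots\circ\tilde\tau_2$. Both are the identity for $k=1$.
\end{Def}

Here is our main result.

\begin{theorem}\label{thm:main}
Let $S,S',T,T'\subseteq I_n$. There is a bijection $f:\Sym_n\to\Sym_n$ with
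\begin{equation}\label{eq:main}
(L^S,R^T)\,\pi=(L^{S'},R^{T'})\,f(\pi)\qquad\text{for all }\pi\in\Sym_n
\end{equation}
if and only if
\begin{enumerate}
\item $S=S'$, or $S$ and $S'$ are both initial; and
\item $T=T'$, or $T$ and $T'$ are both initial.
\end{enumerate}
In that case $f$ can be chosen to preserve $\omega$. If $S,S',T,T'$ are all initial, with parameters $k,k',l,l'$, then this choice is unique, namely
\[
f=\psi_{k'}\circ\psi_k^{-1}\circ\tilde\psi_{l'}\circ\tilde\psi_l^{-1}.
\]
\end{theorem}

Existence, uniqueness and necessity come from the next three statements, in that order.

\begin{lemma}\label{lem:swap}
The map $\tau_k$ is an involution. It preserves the last letter, the sets $\Dt$ and $\Ab$, all the statistics $\ra_i$ and $\rd_i$, and $\omega$. Moreover,
\[
L^k(\tau_k(\pi))=L^{k-1}(\pi).
\]
\end{lemma}

\begin{proof}
High and low blocks still alternate after the swap. So $\tau_k(\pi)$ has the same blocks as $\pi$, and $\tau_k$ is an involution. The factor $k\beta$ is untouched. In both permutations, the last letter of a high block is followed by a smaller letter and the last letter of a low block by a larger one. Every other letter keeps its right neighbor. Hence the last letter, $\Dt$ and $\Ab$ are preserved. For the pattern statistics at a letter $i$ there are three cases.
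\begin{itemize}
\item Let $i>k$. Replace each maximal factor of letters $\le k$ by a single $0$, and erase the first letter if it is $0$. This does not change $\ld_i$, $\ra_i$ or $\rd_i$. The resulting word consists of the high blocks in their order, separated by zeros, followed by what remains of $k\beta$. It is the same for $\pi$ and $\tau_k(\pi)$, so these three statistics are preserved.
\item Let $i<k$. Collapse instead the maximal factors of letters $\ge k$ to $n+1$. The same argument shows that $\la_i$, $\ra_i$ and $\rd_i$ are preserved.
\item Let $i=k$. The suffix is unchanged, so $\ra_k$ and $\rd_k$ are preserved. The statistics $\ld_k$ and $\la_k$ count the high-low and the low-high junctions in $F_1\cdots F_e$. These two numbers are equal if $e$ is odd, and the swap exchanges them if $e$ is even. So $\la_k(\tau_k(\pi))=\ld_k(\pi)$.
\end{itemize}
This proves all the claims about patterns. Finally $\omega$ is preserved, because $\omega_i=\ra_{i+1}-\ra_i+1-\chi(i\in\Ab)$ by Lemma~\ref{lem:basic}.
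\end{proof}

By \eqref{eq:sym} and \eqref{eq:omegasym}, the right swap $\tilde\tau_l$ preserves $\omega$ and every $L^S$, and $R^l(\tilde\tau_l(\pi))=R^{l-1}(\pi)$. Iterating, we get for all $S$ and $T$
\begin{equation}\label{eq:psi}
(L^k,\omega,R^T)\,\psi_k(\pi)=(L^1,\omega,R^T)\,\pi,\qquad
(L^S,\omega,R^l)\,\tilde\psi_l(\pi)=(L^S,\omega,R^1)\,\pi .
\end{equation}

\begin{proposition}\label{prop:FV}
For all $k,l\in[n-1]$, the map $\Psi_{k,l}:\pi\mapsto(x^k,y^l,R^l)\,\pi$ is a bijection from $\Sym_n$ to $\mathtt L_{n-1}$. If $\Psi_{k,l}(\pi)=(x,y,c)$, then
\[
|x|=\des(\pi),\qquad c=R^l(\pi),\qquad h-c=L^k(\pi).
\]
In particular, $\pi$ is determined by $(L^k,\omega,R^l)\,\pi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, $\Psi_{1,1}$ is the bijection of Theorem~\ref{thm:FV}. By \eqref{def:xy} and \eqref{eq:psi}, we have $\Psi_{k,l}\circ\psi_k\circ\tilde\psi_l=\Psi_{1,1}$, so $\Psi_{k,l}$ is a bijection too. Adding the two equations in \eqref{def:xy} gives $h=L^k+R^l$, and summing the first over $i$ gives $|x|=|\omega|=\des$.
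\end{proof}

Let $\EE$ denote expectation for a uniformly random element of $\Sym_n$. For $S\subseteq I_n$, put
\[
\Inv(S):=\{(i,j)\in I_n\times I_n: i<j,\ i\notin S,\ j\in S\}.
\]
This set is empty exactly when $S$ is initial.

\begin{lemma}\label{lem:cov}
For $S\subseteq I_n$ and $i<j$ in $I_n$,
\[
\EE[L^S_iL^S_j]=\EE[L^{\emptyset}_iL^{\emptyset}_j]-\chi\big((i,j)\in\Inv(S)\big)\,\frac{(i-1)(n-j)}{n(n-1)} .
\]
The same holds with $R$ in place of $L$.
\end{lemma}

\begin{proof}
The pairs $(\ld_i,\ld_j)$, $(\la_i,\ld_j)$ and $(\la_i,\la_j)$ are $(L^k_i,L^k_j)$ for $k=1$, $i$ and $n-1$. By \eqref{eq:psi} they have the same distribution. This settles the case $(i,j)\notin\Inv(S)$. With $\delta_i:=\la_i-\ld_i$, it also gives
\[
\EE[\delta_i\delta_j]=\EE[L^\emptyset_iL^\emptyset_j]-\EE[\ld_i\cdot\la_j].
\]
It remains to compute the left side. By \eqref{eq:diffL}, $\delta_i=X_i-Y_i$ with $X_i=\chi(i\in\Db)$ and $Y_i=\chi(\pi(1)>i)$. Prescribing the left neighbors of two letters leaves $(n-2)!$ permutations, provided the prescriptions are compatible. So does prescribing the first letter and the left neighbor of another letter. Counting the admissible prescriptions, we find
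\begin{gather*}
\EE[X_iX_j]=\EE[Y_iX_j]=\frac{(n-j)(n-i-1)}{n(n-1)},\qquad
\EE[X_iY_j]=\frac{(n-j)(n-i)}{n(n-1)}.
\end{gather*}
Also $\EE[Y_iY_j]=(n-j)/n$. Hence
\[
\EE[\delta_i\delta_j]=\EE[Y_iY_j]-\EE[X_iY_j]=\frac{(i-1)(n-j)}{n(n-1)}.
\]
The statement for $R$ follows by reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1) and (2). If $T\ne T'$, apply $\tilde\psi_{l'}\circ\tilde\psi_l^{-1}$, where $l,l'$ are the parameters of these two initial sets. If $S\ne S'$, continue with $\psi_{k'}\circ\psi_k^{-1}$. By \eqref{eq:psi}, the composite satisfies \eqref{eq:main} and preserves $\omega$. When all four sets are initial, uniqueness follows from Proposition~\ref{prop:FV}.

Conversely, \eqref{eq:main} implies that $L^S$ and $L^{S'}$ have the same distribution. Since $(i-1)(n-j)>0$ for $i,j\in I_n$, Lemma~\ref{lem:cov} gives $\Inv(S)=\Inv(S')$. If this set is empty, then $S$ and $S'$ are initial. Otherwise let $a$ be the smallest first entry of a pair in it. Then $a=\min(I_n\setminus S)$, and
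\[
S=\{2,\ldots,a-1\}\cup\{j:(a,j)\in\Inv(S)\}.
\]
The same formula holds for $S'$, so $S=S'$. This proves (1), and (2) is proved in the same way.
\end{proof}

\begin{remark}
Proposition~\ref{prop:FV} is also best possible: the map $\pi\mapsto(L^S,\omega,R^T)\,\pi$ is injective only if $S$ and $T$ are initial. Indeed, if $S$ is not initial, choose $i\in I_n\setminus S$ with $i+1\in S$. In the identity permutation, replace the factor $i,i+1,i+2$ by $i,i+2,i+1$, or by $i+2,i,i+1$. The two results have the same $L^S$, the same last letter, and the same $\Ab$ and $R^1$. Hence they have the same $\omega$ and $R^T$. The case of $T$ follows by reversal.
\end{remark}

Composing with the complement, we find all the reflections of Chen--Fu type.

\begin{corollary}\label{coro:xi}
Let $S\subseteq I_n$. An involution $\pi\mapsto\sigma$ of $\Sym_n$ such that, for all $i\in[n]$,
\begin{enumerate}
\item $\sigma(n)=n+1-\pi(n)$,
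\item $\bi\in\Ab(\sigma)$ if and only if $i\in\Dt(\pi)$,
\item $(\ra_{\bi},\rd_{\bi})\,\sigma=(\rd_i,\ra_i)\,\pi$,
\item $L^S_{\bi}(\sigma)=L^S_i(\pi)$,
\end{enumerate}
exists if and only if $S$ is initial or $S=S^*$. If $S=S^*$, the complement is such an involution. If $S=\{2,\ldots,k\}$, the only one is
\[
\phi_k:=\com\circ\psi_{n-k}\circ\psi_k^{-1}.
\]
For $k=1$ it is the involution of Chen and Fu:
\begin{equation}\label{eq:xi}
\Phi_{\FV}^{-1}\circ\xi\circ\Phi_{\FV}=\phi_1=\com\circ\tau_{n-1}\circ\cdots\circ\tau_3\circ\tau_2 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:sym}, condition (4) says that $L^{S^*}(\sigma^{\com})=L^S(\pi)$. So Theorem~\ref{thm:main}, whose necessity proof for condition (1) used only the vectors $L$, forces $S$ to be initial or equal to $S^*$. The complement satisfies (1)--(3), and also (4) when $S=S^*$.

Let $S=\{2,\ldots,k\}$. Then $\phi_k$ satisfies (1)--(4) by Lemma~\ref{lem:swap} and \eqref{eq:psi}. Since $\Ab$ and $R^1$ determine $\omega$, Proposition~\ref{prop:FV} shows that a permutation is determined by $(L^k,\Ab,R^1)$. So no other map satisfies (1)--(4). Conditions (1) and (2) imply that $\bi\in\Dt(\sigma)$ if and only if $i\in\Ab(\pi)$. Hence $\phi_k^2$ preserves $(L^k,\Ab,R^1)$ and is the identity.

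Finally let $k=1$ and $m=\pi(n)$. Let $(x,y,c)$ and $(x',y',c')$ be the images of $\pi$ and $\sigma=\phi_1(\pi)$ under $\Phi_{\FV}$. By \eqref{eq:dict}, conditions (1) and (2) give the requirements of Theorem~\ref{thm:CF} on the critical step and on $y'$. Condition (4) gives $h'_{\bi}-c'_{\bi}=h_i-c_i$. Condition (3) and \eqref{eq:diffR} give, with all statistics evaluated at $\pi$,
\[
c'_{\bi}-c_i=\ra_i+\chi(i\in\Ab)-\rd_i-\chi(i\in\Dt)=\chi(i<m)-\chi(y_i=0).
\]
So $\Phi_{\FV}\circ\phi_1\circ\Phi_{\FV}^{-1}$ has the defining property of $\xi$.
\end{proof}

Chen and Fu asked for a proof of their equidistribution that avoids histories. The one in \cite{CFZ} passes through a bijection from linear to cyclic statistics. With \eqref{eq:xi} and Lemma~\ref{lem:swap}, no intermediate encoding is needed.

\begin{example}
Take $\pi=618742593$, the running example of \cite{CF}. Here $\omega=(0,0,2,0,2,0,1,0)$. When $\tau_2,\ldots,\tau_8$ are applied in turn, only two of them move anything:
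\[
6|1|87|42\,\mathbf5\,93\ \xrightarrow{\ \tau_5\ }\ 164287593=1642|8\,\mathbf7\,593\ \xrightarrow{\ \tau_7\ }\ 816427593 .
\]
The vector $(0,1,2,1,2,0,0,0,0)$ is $L^1$ of the first permutation, $L^5$ of the second and $L^8$ of the third. Taking the complement gives $\phi_1(\pi)=294683517$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{coro:intro}]
Theorem~\ref{thm:main} and \eqref{eq:des} show that (1) implies (2). Put $Z^{S,T}:=\des+|L^S|+2|R^T|$. The statistic $Z^{\emptyset,I_n}=\mathrm{mad}$ is Mahonian \cite{CSZ}, and hence so is $Z^{\emptyset,\emptyset}$. Thus (2) implies (3).

Now take any two of the variables $\des$, $L^S_i$, $R^T_j$, possibly equal. Suppose they are not $L^S_i,L^S_j$ with $(i,j)\in\Inv(S)$, nor $R^T_i,R^T_j$ with $(i,j)\in\Inv(T)$. Then the same two variables also arise from a pair of initial sets, so their joint distribution is the one obtained for $S=T=\emptyset$. The excluded pairs are covered by Lemma~\ref{lem:cov}. Therefore
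\[
\Var(Z^{S,T})=\Var(Z^{\emptyset,\emptyset})-\frac{2\Delta(S)+8\Delta(T)}{n(n-1)},\qquad \Delta(S):=\sum_{(i,j)\in\Inv(S)}(i-1)(n-j).
\]
If (3) holds, the two variances agree. So $\Delta(S)=\Delta(T)=0$, which is (1).
\end{proof}

We do not determine when the sums $|L^S|$ and $|L^{S'}|$ are equidistributed for two sets that are both non-initial. By \eqref{eq:sym}, this happens at least when $S'=S^*$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: orbits, restricted permutations and unimodality}\label{sec:app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first determine everything that the swaps preserve. We then apply them to classes defined by the winding vector, and to classes defined by the last letter.

\subsection{Promotion and complete invariants}

For $\omega\in\mathbb Z^{n-1}$, let $\mathcal P(\omega)$ be the set of $u\in\mathbb Z_{\ge0}^n$ such that $u_1=u_n=0$ and every $x_i:=u_{i+1}-u_i+\omega_i$ is $0$ or $1$. Consider the triples $(u,\omega,v)$ with $u\in\mathcal P(\omega)$ and $v\in\mathcal P(\mathbf 1-\omega)$. They correspond bijectively to the histories in $\mathtt L_{n-1}$, via $v=c$, $u=h-c$ and $\omega_i=x_i-u_{i+1}+u_i$. So Proposition~\ref{prop:FV} says that $\pi\mapsto(L^k,R^l)\,\pi$ is a bijection
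\begin{equation}\label{eq:product}
\{\pi\in\Sym_n:\omega(\pi)=\omega\}\longrightarrow\mathcal P(\omega)\times\mathcal P(\mathbf 1-\omega).
\end{equation}

For $k\in I_n$, the \emph{toggle} $s_k$ of $\mathcal P(\omega)$ replaces $u_k$ by $u_k+x_k-x_{k-1}$ if this number is nonnegative, and does nothing otherwise. In other words, it exchanges the steps $x_{k-1}$ and $x_k$ of the lattice path $x$ whenever this is allowed. It is an involution. The product of all the toggles, taken in order along the path, is \emph{promotion} in the sense of Striker and Williams \cite{SW}.

\begin{theorem}\label{thm:orbits}
In the coordinates $(L^1,\omega,R^1)$, the map $\psi_k$ acts on the first coordinate as $s_2s_3\cdots s_k$ and fixes the other two. In particular, the Chen--Fu involution \eqref{eq:xi} is a promotion followed by the complement. Furthermore:
\begin{enumerate}
\item every left swap commutes with every right swap;
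\item two permutations are connected by left swaps if and only if they have the same set $\Ab$ and the same $\ra_i$ for all $i$;
\item two permutations are connected by left and right swaps if and only if they have the same winding vector.
\end{enumerate}
\end{theorem}

\begin{proof}
We claim that $L^k(\pi)=s_kL^{k-1}(\pi)$ for $k\in I_n$. The vectors $L^k$ and $u:=L^{k-1}$ can differ only in the $k$-th entry. By \eqref{eq:bits}, the steps of $u$ around it are $x_{k-1}=\chi(\pi(1)\ge k)$ and $x_k=\chi(k\in\Db)$. If $\pi(1)\ne k$, then \eqref{eq:diffL} gives $u_k+x_k-x_{k-1}=L^k_k\ge0$, as required. If $\pi(1)=k$, then $u_k=L^k_k=0$ and $x_k-x_{k-1}=-1$, so $s_k$ fixes $u=L^k$. This proves the claim.

Hence $L^k=s_k\cdots s_2L^1$, and \eqref{eq:psi} yields $L^1(\psi_k(\pi))=s_2\cdots s_kL^1(\pi)$. So the left swaps generate the group $\langle s_2,\ldots,s_{n-1}\rangle$ acting on the first factor of \eqref{eq:product}. By reversal, the right swaps generate the toggle group of the second factor. This gives (1).

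Changing $(x_{k-1},x_k)$ from $(0,1)$ to $(1,0)$ increases $u_k$, so it is always allowed. Thus toggles take any $u\in\mathcal P(\omega)$ to the unique element whose steps are $|\omega|$ ones followed by zeros. The toggle groups are therefore transitive on the two factors. This gives (3). It also gives (2), since $(\Ab,R^1)$ and $(\omega,R^1)$ determine each other.
\end{proof}

\subsection{Words, Baxter and semi-Baxter permutations}

A permutation is \emph{semi-Baxter} if it avoids $2\underline{41}3$, and \emph{Baxter} if it also avoids $3\underline{14}2$. We identify a word with its standardization, in which equal letters are numbered from left to right, and we read all statistics from that permutation.

\begin{corollary}\label{coro:classes}
Let $\mathcal C\subseteq\Sym_n$ be defined by a condition on $\omega$. Then $\mathcal C$ is stable under all swaps. Hence the distribution of $(L^k,\omega,R^l)$ over $\mathcal C$ does not depend on $k$ and $l$, and
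\[
(\des,\ides,\ra,\rd,\ld)\quad\text{and}\quad(\des,\ides,\ra,\rd,\la)
\]
are equidistributed over $\mathcal C$. This applies to
\begin{enumerate}
\item the permutations with a given inverse descent set;
\item the rearrangements of a given word;
\item the semi-Baxter permutations, which are those with $\omega_i\ge0$ for all $i$;
\item the Baxter permutations, which are those with $\omega_i\in\{0,1\}$ for all $i$.
\end{enumerate}
Moreover, for every $d\ge0$, each $\phi_k$ preserves the class defined by $-d\le\omega_i\le d+1$ for all $i$.
\end{corollary}

\begin{proof}
The general statements follow from Lemma~\ref{lem:swap}, \eqref{eq:psi} and \eqref{eq:des}, and the last one uses \eqref{eq:omegasym} as well. Case (1) follows from \eqref{eq:des}. So does case (2), because the rearrangements of $1^{m_1}2^{m_2}\cdots$ correspond to the permutations with $\Ides\subseteq\{m_1,m_1+m_2,\ldots\}$.

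We have $\omega_i<0$ exactly when $\pi=\cdots i\cdots ab\cdots(i+1)\cdots$ for some $a>i+1$ and $b<i$. This is an occurrence of $2\underline{41}3$. Conversely, let $\pi=\cdots u\cdots ab\cdots v\cdots$ with $b<u<v<a$. Then some $i$ with $u\le i<v$ lies to the left of $ab$ while $i+1$ lies to its right, so $\omega_i<0$. This proves (3). By reversal, $\pi$ avoids $3\underline{14}2$ exactly when all $\omega_i\le1$, which proves (4).
\end{proof}

The Baxter theorem of \cite{CFZ} is the case $k=1$, $d=0$ of the last assertion. Item (4) is a form of Viennot's description of Baxter permutations by their histories \cite{Vie}; see also \cite{LL}. For the reading of inverse descents from histories, see \cite{Nun,CF}.

\subsection{Restricted Eulerian polynomials}\label{subsec:gamma}

Let $\mu(\pi):=\sum_i\min(\ra_i,\rd_i)$, and for $m\in[n]$ put
\[
P_{n,m}(t):=\sum_{\pi\in\Sym_n,\ \pi(n)=m}t^{\des(\pi)}p^{\mu(\pi)}q^{\ld(\pi)} .
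\]
Set $L^n:=L^{n-1}$ and $R^n:=R^{n-1}$. By \eqref{eq:diffR}, we have $\mu(\pi)=|R^{\pi(n)}(\pi)|$. It follows from \eqref{eq:dict} that $P_{n,m}$ is the coefficient of $x^m$ in $A_n(t/p,t/p,1,1/p,1,1,x,q,p/q)$, where $A_n$ is the nine-variable polynomial of \cite{CF}. The involution $\xi$ gives the symmetry
\begin{equation}\label{eq:Psym}
P_{n,n+1-m}(t)=t^{n-1}P_{n,m}(1/t).
\end{equation}

For $p=q=1$ these are the restricted Eulerian polynomials of \cite{NPT}. (The first letter is fixed there, which is equivalent under $\rev\circ\com$.) Nevo, Petersen and Tenner gave recurrences with nonnegative terms for the $\gamma$-coefficients of the sum over $\{m,n+1-m\}$, and they asked what these coefficients count \cite[Section~4]{NPT}.

Read $\pi$ around a circle, so that $\pi(n)$ is followed by $\pi(1)$. Let $\mathcal G_{n,m}$ be the set of $\pi$ with $\pi(n)\in\{m,n+1-m\}$ such that, on this circle, none of $\pi(1),\ldots,\pi(n-1)$ is a double descent and $\pi(n)$ is not a valley. Put $\nu(\pi):=|L^{\pi(n)}(\pi)|$.

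\begin{theorem}\label{thm:gamma}
For every $m\in[n]$,
\[
\sum_{m'\in\{m,\,n+1-m\}}P_{n,m'}(t)=\sum_{\pi\in\mathcal G_{n,m}}p^{\mu(\pi)}q^{\nu(\pi)}\,t^{\des(\pi)}(1+t)^{n-1-2\des(\pi)} .
\]
In particular, the $j$-th $\gamma$-coefficient of Nevo, Petersen and Tenner counts the permutations in $\mathcal G_{n,m}$ with $j$ descents.
\end{theorem}

\begin{proof}
Let $k=\min(m,n-1)$. The map $\psi_k$ preserves the last letter, $\des$ and $\mu$. So by \eqref{eq:psi} we may replace $\ld$ by $\nu$ in the definition of $P_{n,m}$. Let $\mathcal H_m$ be the image of $\{\pi:\pi(n)=m\}$ under $\Psi_{k,k}$. By Proposition~\ref{prop:FV},
\[
P_{n,m}(t)=\sum_{(x,y,c)\in\mathcal H_m}t^{|x|}p^{|c|}q^{|h-c|}.
\]
Adjoin to each history a fictitious step $0$ of type $\sN$ and a fictitious step $n$ of type $\sS$, neither of which is counted in any statistic. We claim that
\begin{equation}\label{eq:Hm}
\mathcal H_m=\{(x,y,c)\in\mathtt L_{n-1}: y_{m-1}=1,\ y_m=0,\ c_m=0\}.
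\end{equation}
For $m=1$ and $m=n$ this is the formula for $y^k_k$ in \eqref{eq:bits}. For $1<m<n$, the three conditions say that $m\notin\Dt$, $\pi(n)\le m$ and $\rd_m=0$. They hold when $\pi(n)=m$. If $\pi(n)\neq m$, the first two imply that the suffix of $m$ begins above $m$ and ends below $m$, so the third fails. This proves \eqref{eq:Hm}.

The types of the steps $m-1$ and $m$ thus form one of the pairs $(\sN,\sS)$, $(\sE,\sD)$, $(\sE,\sS)$, $(\sN,\sD)$, which we call the \emph{kind} of the history. Call the other steps in $[n-1]$ \emph{free}. Switching free steps between $\sE$ and $\sD$ preserves $\mathcal H_m$, $h$ and $c$. It divides $\mathcal H_m$ into \emph{classes}, each with one \emph{reduced} member having no free step $\sD$. Suppose that the reduced member has $j$ steps $\sN$ and $|x|=d$. It then has $n-1-2j$ level steps. Apart from the factor $p^{|c|}q^{|h-c|}$, its class contributes to $P_{n,m}$ as follows:
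\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
\text{kind}&d&\text{contribution}\\ \hline
(\sN,\sS)&j&t^d(1+t)^{n-1-2d}\\
(\sE,\sD)&j+1&t^d(1+t)^{n-1-2d}\\
(\sE,\sS)&j&t^j(1+t)^{n-2-2j}\\
(\sN,\sD)&j+1&t^{j+1}(1+t)^{n-2-2j}
\end{array}
\end{equation}

The mirror map $x'_i=1-x_{n-i}$, $y'_i=1-y_{n-i}$, $c'_i=c_{n+1-i}$ reverses the height sequence. It matches the classes of kind $(\sN,\sD)$ in $\mathcal H_m$ with those of kind $(\sE,\sS)$ in $\mathcal H_{n+1-m}$, and it preserves $j$, $|c|$ and $|h-c|$. Two matched classes together contribute $t^j(1+t)^{n-1-2j}$. So the left side of the theorem is the sum of $p^{|c|}q^{|h-c|}t^d(1+t)^{n-1-2d}$ over the reduced histories not of kind $(\sN,\sD)$, taken in $\mathcal H_{m'}$ for each $m'\in\{m,n+1-m\}$.

It remains to translate back, say for $\pi(n)=m$. By \eqref{eq:bits}, a free pair $(x_i,y_i)$ records whether the left and the right neighbor of a certain letter on the circle are larger than that letter. The letter is $i+1$ if $i<m-1$, and $i$ if $i>m$. This covers every letter other than $1$, $m$ and $n$, and the letters $1$ and $n$ are never double descents. So the history is reduced exactly when no letter other than $m$ is a double descent on the circle. Also $x_{m-1}=\chi(\pi(n-1)>m)$ and $x_m=\chi(\pi(1)>m)$, including for $m=1,n$. So the kind is $(\sN,\sD)$ exactly when $m$ is a valley.
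\end{proof}

For instance, $\mathcal G_{4,2}=\{1342,3412,1243,1423,2413,4123\}$, in agreement with the $\gamma$-vector $(0,6)$ listed in \cite{NPT}. The switching of free steps is a form of valley hopping on both sides of a middle level, an idea used by Br\"and\'en \cite[Section~6]{Bra} for sign-graded posets.

A single $P_{n,m}$ need not be palindromic, but its coefficients are always ordered in the same way. By \eqref{eq:Psym} it is enough to treat $m\le(n+1)/2$. For polynomials in $p$ and $q$, write $a\preceq b$ if $b-a$ has nonnegative coefficients.

\begin{theorem}\label{thm:unimodal}
Let $m\le(n+1)/2$. Then $P_{n,m}(t)=\alpha(t)+t\beta(t)$, where $\alpha$ is an $\mathbb N[p,q]$-combination of the polynomials $t^j(1+t)^{n-1-2j}$ and $\beta$ is an $\mathbb N[p,q]$-combination of the polynomials $t^j+t^{j+1}+\cdots+t^{n-2-j}$. Consequently, the coefficients of $P_{n,m}(t)=\sum_ia_it^i$ satisfy
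\[
a_0\preceq a_{n-1}\preceq a_1\preceq a_{n-2}\preceq\cdots\preceq a_{\lfloor n/2\rfloor}.
\]
In general $\beta$ is not coefficientwise $\gamma$-positive.
\end{theorem}

For $p=q=1$ the decomposition can be read off from the recurrences in \cite{NPT}. The refined statement rests on the positivity of certain minors, which we prove in the appendix.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem~\ref{thm:unimodal}}\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $P_{n,m}=C+V+tU$. Here $C$ is the total contribution of the first two kinds in \eqref{eq:table}, $V$ is that of $(\sE,\sS)$, and $tU$ is that of $(\sN,\sD)$. Put
\[
\alpha:=C+(1+t)V,\qquad \beta:=U-V.
\]
Then $P_{n,m}=\alpha+t\beta$, and $\alpha$ has the required form by \eqref{eq:table}.

To compute $\beta$, let $z:=t^{1/2}+t^{-1/2}$ and $[k]_{p,q}:=p^{k-1}+p^{k-2}q+\cdots+q^{k-1}$, with $[0]_{p,q}=0$. Let $K$ be the tridiagonal matrix indexed by $\{0,1,2,\ldots\}$ with $z$ on the diagonal and $1$ on the two adjacent diagonals. Put $M:=\mathrm{diag}([k]_{p,q})\,K$, and define column vectors by $g^0:=(1,0,0,\ldots)^{\mathsf T}$ and $g^{a}:=M^ag^0$. Thus $g^a_k$ is a sum over the sequences $0=\kappa_0,\kappa_1,\ldots,\kappa_a=k$ with increments $0,\pm1$ and $\kappa_1,\ldots,\kappa_a\ge1$. Each sequence has the weight $\prod_{i\ge1}[\kappa_i]_{p,q}$, multiplied by $z$ for every increment $0$.

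A class in $\mathcal H_m$ is determined by $c$ and the numbers $\kappa_i:=h_i+1$, and we set $\kappa_0=\kappa_{n+1}=0$. For $i\ne m$, summing $p^{c_i}q^{h_i-c_i}$ over $c_i$ gives $[\kappa_i]_{p,q}$. For $i=m$ the factor is $q^{k}$, where $k=h_m$. The pair $(\kappa_{m-1},\kappa_{m+1})$ is $(k,k+1)$ for the kind $(\sN,\sD)$, and $(k+1,k)$ for the kind $(\sE,\sS)$. In both cases there are $n-2-2j$ free level steps, and $t^j(1+t)^{n-2-2j}=t^{(n-2)/2}z^{n-2-2j}$. Reading the sequence $\kappa$ from both ends towards $m$, we obtain
\begin{equation}\label{eq:beta}
\beta=t^{(n-2)/2}\sum_{k\ge0}q^k\left(g^{a}_k\,g^{b}_{k+1}-g^{a}_{k+1}\,g^{b}_k\right),\qquad a:=m-1\le b:=n-m.
\end{equation}

Let $\langle d\rangle:=t^{-d/2}+t^{-d/2+1}+\cdots+t^{d/2}$ for $d\ge0$, and let $\mathcal U$ be the set of $\mathbb N[p,q]$-combinations of these. It is closed under sums. It is also closed under products, because
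\[
\langle d\rangle\langle e\rangle=\sum_{j=0}^{\min(d,e)}\langle d+e-2j\rangle .
\]
Consider a minor $K_{ij}K_{i'j'}-K_{ij'}K_{i'j}$ with $i<i'$ and $j<j'$. Its second term vanishes unless $j=i$ and $i'=j'=i+1$, and in that case the minor is $z^2-1=\langle2\rangle$. Every other minor is a product of two of $0$, $\langle0\rangle$ and $\langle 1\rangle$. So all $2\times2$ minors of $K$, and hence of $M$, lie in $\mathcal U$.

The two-column matrix $(g^0,g^{b-a})$ has the same property, since each of its $2\times2$ minors is $0$ or an entry of $g^{b-a}$. By the Cauchy--Binet formula, so does $(g^a,g^b)=M^a(g^0,g^{b-a})$. Now \eqref{eq:beta} gives $t^{-(n-2)/2}\beta\in\mathcal U$. As $\beta$ is a polynomial in $t$, only the terms $\langle n-2-2j\rangle$ with $j\ge0$ an integer can occur. So $\beta$ has the required form.

Let $\alpha_i$ and $\beta_i$ be the coefficients of $t^i$, with $\beta_{-1}=0$. By palindromicity,
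\[
a_i=\alpha_i+\beta_{i-1},\qquad a_{n-1-i}=\alpha_i+\beta_i .
\]
We have $\beta_{i-1}\preceq\beta_i$ for $i\le(n-2)/2$ and $\alpha_i\preceq\alpha_{i+1}$ for $i+1\le(n-1)/2$. This gives the chain of inequalities. The two displayed equations also show that the palindromic polynomials $\alpha$ and $\beta$ are determined by $P_{n,m}$.

Finally, for $n=6$ and $m=3$, formula \eqref{eq:beta} gives
\[
\beta=q(p+q)^2\left(t+t^2+t^3+q\,[3]_{p,q}\,t^2\right).
\]
The coefficient of $p^2q$ is $t+t^2+t^3=t(1+t)^2-t^2$, which is not $\gamma$-positive. \qed

\end{document}
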